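\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsfonts,amsmath,amssymb}
\def\ep{\text{e}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\cc{\mathfrak{c}}
\def\zt{z_{\text{\tiny T}}}
\def\T{T_c}
\def\Wc{W_{\circ}}
\begin{document}

\title{One-Loop String Corrections to the Polyakov Loop in the Deconfined Phase of SU(N) Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the renormalized Polyakov loop in gauge/string duality beyond the classical string approximation. For Andreev's model of pure Yang-Mills theory, with world-sheet fermion masses fixed by ultraviolet finiteness, the one-loop correction is a convergent product with no new parameter. It determines the normalization, previously fitted, in terms of the circular Wilson loop. In the conformal limit no modelling is needed, and we find $L\simeq 1.83\,\lambda^{-3/4}\ep^{\sqrt\lambda/2}$ for the Polyakov-Maldacena loop of strongly coupled ${\cal N}=4$ Yang-Mills theory.
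\end{abstract}
\maketitle

\section{Introduction}

Deconfinement in a pure $SU(N)$ gauge theory at temperature $T$ is signaled by a nonzero value of the Polyakov loop
\begin{equation}\label{def}
L(T)=\Bigl\langle\frac1N\,\text{tr Pexp}\Bigl[ig\int_0^{1/T}dt\,A_0\Bigr]\Bigr\rangle\,.
\end{equation}
We work in the $Z_N$ vacuum in which it is positive. In gauge/string duality $L$ is the partition function of a string whose boundary winds the thermal circle. From the classical area of this string in a deformed $AdS_5$ black hole, Andreev \cite{andreev} obtained
\begin{equation}\label{old}
L=\ep^{\cc-\g S(q)}\,,\qquad
S(q)=\sqrt{\pi q}\,\text{Erfi}\sqrt q+1-\ep^{q}=q+\tfrac16q^2+\dots\,,\qquad q=(\T/T)^2\,.
\end{equation}
With $\g=0.62$, taken from the heavy quark potential \cite{white}, this describes the $SU(3)$ lattice data of \cite{gupta} well. The weight of the saddle point, however, was not calculated. It was assumed to be independent of $T$ and absorbed into a fitted constant $\cc=0.10$. It was also suggested in \cite{andreev} that semi-classical corrections might explain why the best fit requires $\g=0.72$.

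Later studies changed the background but kept the string classical, see for example \cite{noronha,mpv,lhhy,zuo}. On the quantum side, Hou, Liu and Ren \cite{hlr} derived the fluctuation operators of the superstring in the undeformed black hole. These were used to correct the quark-antiquark potential \cite{zhry}, and correlators of fluctuations on a thermal Wilson line were studied recently in \cite{gls}. To our knowledge, the determinants for a single Polyakov loop have not been evaluated. Even in ${\cal N}=4$ Yang-Mills theory, the known strong coupling result is the classical one, $\ln L\simeq\sqrt\lambda/2$ \cite{rty}.

In this note we calculate the missing weight. To remove the normalization of the path integral we divide by a second loop of the same topology, a method developed for supersymmetric loops in \cite{ratio,cmz,mtz}. Our reference is the circular Wilson loop $\Wc$ at $T=0$, in the limit of small radius where the deformation drops out.

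We first specify the framework. The background is the ten-dimensional form \cite{andreev10} of the metric used in \cite{andreev},
\begin{equation}\label{metric}
ds^2=R^2w\Bigl(fdt^2+d\vec x^{\,2}+\frac{dz^2}{f}\Bigr)+R^2\ep^{-\s z^2}d\Omega_5^2\,,\qquad
w=\frac{\ep^{\s z^2}}{z^2}\,,\qquad f=1-\frac{z^4}{\zt^4}\,,
\end{equation}
with a constant dilaton. Here $\zt=1/\pi T$, $\T=\sqrt\s/\pi$ and $\g=R^2/2\alpha'$. We use three further ingredients.

(i) The one-loop partition function is given by the determinants of eight transverse bosons and eight Majorana fermions, with a common proper time cutoff in the induced metric. The remaining measure factor depends only on the topology, $\g$ and the string coupling. This is the standard prescription \cite{dgt,cmz,gt}.

(ii) The bosonic and fermionic masses obey
\begin{equation}\label{sumrule0}
\sum m_{\text{B}}^2-\sum m_{\text{F}}^2={\cal R}\,,
\end{equation}
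with ${\cal R}$ the world-sheet curvature. This makes the logarithmic divergence topological. At $\s=0$ the Green-Schwarz action gives eight equal fermion masses and \eqref{sumrule0} holds \cite{hlr}. At $\s\ne0$ the fluxes supporting \eqref{metric} are unknown, and we {\it define} the fermionic sector of the model by keeping the masses equal and imposing \eqref{sumrule0}.

(iii) The loop \eqref{def} has no coupling to scalars, and corresponds to Neumann conditions on the sphere \cite{neumann}. Dirichlet conditions give the Polyakov-Maldacena loop. We treat both, always with the same conditions for $L$ and $\Wc$.

\section{Calculating the One-Loop Correction}

We set $\zt=1$, so that $\s=q$, and measure proper lengths in units of $R$. The classical world-sheet lies at fixed $\vec x$ and covers the $(t,z)$ cigar. In the coordinates
\begin{equation}
\tau=2t\sim\tau+2\pi\,,\qquad \sigma=\text{artanh}\,z+\arctan z\,,\qquad d\sigma=2dz/f\,,
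\end{equation}
its metric is $\ep^{2\phi}(d\tau^2+d\sigma^2)$ with $\ep^{2\phi}=wf/4$. For the circle, $\ep^{2\phi_\circ}=1/\sinh^2\sigma$. The difference $\phi-\phi_\circ$ is $O(\sigma^2)$ at the boundary. Near the horizon $1-z\simeq2\ep^{\pi/2-2\sigma}$, and hence
\begin{equation}\label{tip}
\Delta\equiv\lim_{\sigma\to\infty}(\phi-\phi_\circ)=\frac\pi4-\frac12\ln2+\frac q2\,.
\end{equation}
The classical action is $2\g\int d\sigma\,\ep^{2\phi}$. With a cutoff at $\sigma=2\epsilon$ it equals $\g(1/\epsilon+S-1)$ for the cigar and $\g(1/\epsilon-2)$ for the circle. The divergence cancels in the ratio, so that
\begin{equation}\label{ratio}
L/\Wc=\exp\bigl[-\g-\g S(q)+\Gamma(q)\bigr]\,,\qquad \Gamma=\ln(Z/Z_\circ)\,,
\end{equation}
where $Z$ and $Z_\circ$ are the one-loop partition functions.

Next we need the fluctuation operators. A transverse coordinate $X$ has a quadratic Lagrangian proportional to $\ep^{2a}(\partial X)^2$, where
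\begin{equation}
a_x=\tfrac12qz^2-\ln z\,,\qquad a_\theta=-\tfrac12qz^2
\end{equation}
for the three spatial and the five internal directions. In terms of $y=\ep^aX$,
\begin{equation}\label{Z}
Z=\frac{\det^4D}{\det^{3/2}K_x\,\det^{5/2}K_\theta}\,,\qquad
K=\ep^{-2\phi}\bigl(-\partial_\tau^2-\partial_\sigma^2+V\bigr)\,,\qquad
D=\ep^{-3\phi/2}\bigl(i\tau_1\partial_\sigma-i\tau_2\partial_\tau+M\tau_3\bigr)\ep^{\phi/2}\,.
\end{equation}
Here $V=a'^2+a''$, a prime always means $\partial_\sigma$, and $\tau_i$ are the Pauli matrices. Since ${\cal R}=-2\ep^{-2\phi}\phi''$, the condition \eqref{sumrule0} reads
\begin{equation}\label{sumrule}
8M^2=3V_x+5V_\theta+2\phi''\,.
\end{equation}
Differentiation gives
\begin{equation}
\begin{split}
4V_x/f&=2z^{-2}+2z^2-q(1+3z^4)+q^2z^2f\,,\\
4V_\theta/f&=-q(1-5z^4)+q^2z^2f\,,\\
4\phi''/f&=z^{-2}-3z^2+q(1-5z^4)\,,
\end{split}
\end{equation}
and therefore
\begin{equation}\label{M}
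M^2=\frac{fP}{4z^2}\,,\qquad P=1+f\bigl(q^2z^4-\tfrac34qz^2\bigr)\ge\tfrac{55}{64}\,.
\end{equation}
Thus the fermion mass is real at every temperature. At $q=0$ we have $m_x^2=2(1+z^4)$, $m_\theta=0$ and $m_{\text F}=1$, as in \cite{hlr}. The circle has $V_x=2/\sinh^2\sigma$, $V_\theta=0$ and $M=1/\sinh\sigma$ \cite{dgt}, and it also obeys \eqref{sumrule}.

We now reduce $\Gamma$ to a sum over Fourier modes, starting with Dirichlet conditions. For integer $n\ge0$, let $y_n$ be the solution of $y''=(n^2+V)y$ that behaves as $\ep^{-n\sigma}$ at infinity. For half-integer $\nu>0$, let $(u,v)$ be the solution of the radial Dirac equation
\begin{equation}\label{dirac}
u'=-\nu u-Mv\,,\qquad v'=\nu v-Mu
\end{equation}
that behaves as $\ep^{-\nu\sigma}(1,0)$. The Jost functions are
\begin{equation}
J^x_n=\lim_{\sigma\to0}\sigma y^x_n\,,\qquad J^\theta_n=y^\theta_n(0)\,,\qquad J^{\text F}_\nu=\lim_{\sigma\to0}\sigma u\,.
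\end{equation}
Varying the radial equation and taking the Wronskian with the solution that vanishes at $\sigma=0$ gives the usual identity $\delta\ln J_n=\int d\sigma\,\delta V\,G_n(\sigma,\sigma)$, with $G_n$ the radial Green function. For the fermions, the integrand is $\delta M\,\text{tr}\,\tau_3G_\nu(\sigma,\sigma)$.

A cutoff on the mode number is not covariant, so the sum of $\ln J$ differs from $\ln Z$ by a local term. To find it, we interpolate $\phi$, $V$ and $M^2$ linearly between the circle and the cigar. This preserves \eqref{sumrule}, positivity and smoothness at the tip. The variations of $\phi$ and of the proper masses are $O(\sigma^2)$ near the boundary, whose length grows only as $1/\sigma$, so there are no surface terms. With a cutoff $\Lambda$,
\begin{equation}\label{var0}
\begin{split}
\delta\ln\det K&=\text{Tr}\bigl(\ep^{-2\phi}\delta V\,K^{-1}-2\delta\phi\bigr)\ep^{-K/\Lambda^2}\,,\\
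\delta\ln\det D&=\text{Tr}\bigl(\ep^{-\phi}\delta M\,\tau_3D^{-1}-\delta\phi\bigr)\ep^{-D^2/\Lambda^2}\,.
\end{split}
\end{equation}
The terms with $\delta\phi$ are given by the diagonal heat kernel \cite{heat}. It equals $(\Lambda^2+{\cal R}/6-m_{\text B}^2)/4\pi$ for a scalar and, after the spinor trace, $(\Lambda^2-{\cal R}/12-m_{\text F}^2)/2\pi$ for a fermion. The $\Lambda^2$ terms cancel in $Z$, and we drop them.

The other terms contain the propagator at coincident points. At a separation $\delta\tau$, its singular part is $-\frac1{2\pi}\ln|\delta\tau|$ for a scalar. For the trace of the fermion propagator with $\tau_3$, it is $2M$ times this. The covariant cutoff replaces $\delta\tau$ by $\ep^{-\phi}/\Lambda$, and a cutoff $\ell$ on the mode number replaces it by $1/\ell$. The numerical factors in these replacements are those of flat space. They are the same for bosons and fermions, and we absorb them into $\Lambda$. Hence, for $\ell\to\infty$,
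\begin{equation}\label{var}
\begin{split}
\delta\ln\det K&=\delta\sum_{|n|\le\ell}\ln J_{|n|}+\int_0^\infty d\sigma\Bigl[\delta V\Bigl(\phi+\ln\frac\Lambda\ell\Bigr)+\delta\phi\Bigl(V+\frac{\phi''}3\Bigr)\Bigr]\,,\\
\delta\ln\det D&=\delta\sum_{|\nu|<\ell}\ln J^{\text F}_{|\nu|}+\int_0^\infty d\sigma\Bigl[\delta M^2\Bigl(\phi+\ln\frac\Lambda\ell\Bigr)+\delta\phi\Bigl(M^2-\frac{\phi''}6\Bigr)\Bigr]\,.
\end{split}
\end{equation}
By \eqref{sumrule}, the integrals in $\delta\ln Z$ add up to
\begin{equation}
\int_0^\infty d\sigma\Bigl[\delta\phi''\Bigl(\phi+\ln\frac\Lambda\ell\Bigr)-\delta\phi\,\phi''\Bigr]
=\Bigl[\delta\phi'\Bigl(\phi+\ln\frac\Lambda\ell\Bigr)-\delta\phi\,\phi'\Bigr]_0^\infty=\delta\phi(\infty)\,,
\end{equation}
because $\phi'\to-1$ at the tip. Integrating along the interpolation, we obtain
\begin{equation}\label{master}
\Gamma=\Delta-\tfrac32\ln\bar J^x_0-\tfrac52\ln\bar J^\theta_0
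+\sum_{n=1}^\infty\bigl(8\ln\bar J^{\text F}_{n-1/2}-3\ln\bar J^x_n-5\ln\bar J^\theta_n\bigr)\,,
\end{equation}
where $\bar J$ is $J$ divided by its value for the circle. The term $\Delta$ is the infrared anomaly of Cagnazzo, Medina-Rincon and Zarembo \cite{cmz}, who found it by another argument and showed that it reconciles the string with localization for latitude loops. This is a check on \eqref{var}.

For Neumann conditions we must also integrate over the boundary values $\theta_n$ of the internal modes. Their classical action is proportional to $p_n|\theta_n|^2$, where $p_n=-y_n'(0)/y_n(0)$. For the circle $p_n=n$. So the only change in \eqref{master} is that $\bar J^\theta_n$ with $n\ge1$ gets multiplied by $p_n/n$. The constant mode gives the volume of the sphere, which cancels in the ratio.

It remains to find the Jost functions. For the circle, $y_n^x=\ep^{-n\sigma}(n+\coth\sigma)/(n+1)$, so that $J_n^x=1/(n+1)$, while $J_n^\theta=1$. For the cigar, the $n=0$ solution is $\ep^{a(z)-a(1)}$. This gives $\bar J_0^x=2\ep^{-q/2}$ and $\bar J_0^\theta=\ep^{q/2}$. The first three terms of \eqref{master} then add up to $\frac\pi4-2\ln2$ for all $q$.

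For $n\ge1$ we make the Darboux transformation
\begin{equation}\label{darboux}
\hat y=-\frac{y'-a'y}{n}\,,\qquad y=-\frac{\hat y'+a'\hat y}{n}\,,\qquad \hat y''=(n^2+U)\hat y\,,\qquad U=a'^2-a''\,.
\end{equation}
It preserves the behavior at infinity, and $U$ is regular at the boundary. For the spatial modes $a'\simeq-1/\sigma$, so that $\hat y(0)=nJ^x_n$. For the internal modes $a'(0)=0$, so that $\hat y(0)=J_n^\theta p_n/n$ is just the Neumann factor. In both cases we write $\hat y=\ep^{-n\sigma}\psi$.

For the fermions we write $v=M\ep^{-\nu\sigma}\psi/(2\nu+1)$. With $\mu=M'/M$, Eq.~\eqref{dirac} becomes
\begin{equation}
u=\frac{\ep^{-\nu\sigma}}{2\nu+1}\bigl[(2\nu-\mu)\psi-\psi'\bigr]\,,\qquad
\psi''-(2\nu-\mu)\psi'=(M^2-\mu')\psi\,.
\end{equation}
Since $\mu\to-1$ at infinity and $\mu\simeq-1/\sigma$ at the boundary, we have $\psi(\infty)=1$ and $J_\nu^{\text F}=\psi(0)/(2\nu+1)$. For the circle $M^2=\mu'$ and $\psi\equiv1$. Hence $\bar J^{\text F}_\nu=\psi(0)$.

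In the variable $z$ all three problems take the form
\begin{equation}\label{ode}
\partial_z(f\partial_z\psi)-(2k+b)\,\partial_z\psi=E\psi\,,\qquad \psi\ \text{regular and equal to 1 at}\ z=1\,.
\end{equation}
We denote the value of $\psi$ at $z=0$ by $X_n$, $Y_n$ or $F_n$, according to the choice
\begin{equation}\label{cases}
\begin{aligned}
X_n:&\quad k=2n\,,&&b=0\,,&&E=-4z^2-q(3-7z^4)+q^2z^2f\,,\\
Y_n:&\quad k=2n\,,&&b=0\,,&&E=q(1-5z^4)+q^2z^2f\,,\\
F_n:&\quad k=2n-1\,,\ &&b=\frac{1+z^4}{z}-\frac{f\partial_zP}{2P}\,,\ &&E=\frac{P}{z^2}+\partial_zb\,.
\end{aligned}
\end{equation}
Putting the pieces together, we arrive at our main result
\begin{equation}\label{main}
\boxed{\;L(T)=\Wc\,\ep^{-\g-\g S(q)}\;\frac{\ep^{\pi/4}}{4}\prod_{n=1}^\infty\Bigl(\frac{n}{n+1}\Bigr)^3\frac{F_n^8}{X_n^3\,Y_n^5}\;}
\end{equation}
It is exact in $q=(\T/T)^2$ at one loop, and higher loops are of relative order $1/\g$. For Dirichlet conditions $Y_n(q)$ is replaced by $Y_n(-q)$, because $V_\theta(q)=U_\theta(-q)$.

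We still have to show that the product converges. By \eqref{dirac}, $Q=u-v$ obeys $Q''=(\nu^2+U)Q$ with the regular potential $U=M^2+M'$. Moreover, $Q'-MQ=-\nu(u+v)$ implies $F_n=(1+1/k)Q(0)$. Thus $X_n$, $Y_n$ and $F_n/(1+1/k)$ are all Jost functions ${\cal J}$ of smooth, exponentially decaying potentials with $U'(0)=0$. For the bosons $U=fE/4$. In each case $\ln{\cal J}=\int_0^\infty d\sigma\,p$, where $p$ is the decaying solution of $kp-p'+p^2=U$. The standard iteration at large $k$ gives
\begin{equation}
p=\frac Uk+\frac{U'}{k^2}+\frac{U''-U^2}{k^3}+\frac{U'''-4UU'}{k^4}+\dots\,,
\end{equation}
and therefore
\begin{equation}\label{asym}
r_n\equiv\ln{\cal J}-\frac Ak=-\frac{U(0)}{k^2}-\frac1{k^3}\int_0^\infty\! d\sigma\,U^2+\frac{2U(0)^2-U''(0)}{k^4}+O(k^{-5})\,,\qquad A=\int_0^\infty\! d\sigma\,U\,.
\end{equation}
The coefficients are elementary and are listed in Table~\ref{t1}.

\begin{table}[ht]
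\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $A$ & $-U(0)$ & $\int d\sigma\,U^2$ & $2U(0)^2-U''(0)$\\ \hline
$X$ & $-\frac23-\frac45q+\frac2{21}q^2$ & $\frac34q$ & $\frac8{45}+\frac{16}{77}q+\frac{344}{585}q^2+O(q^3)$ & $\frac12+q^2$\\
$Y$ & $\frac2{21}q^2$ & $-\frac14q$ & $\frac{56}{585}q^2+O(q^3)$ & $0$\\
$F$ & $-\frac12-\frac3{10}q+\frac2{21}q^2$ & $\frac9{32}q$ & $\frac1{15}+\frac3{154}q+\frac{658}{9945}q^2+O(q^3)$ & $\frac3{16}-\frac{131}{1024}q^2$
\end{tabular}
\end{ruledtabular}
\caption{\label{t1}Coefficients of the expansion \eqref{asym}. For $F$, the two integrals equal the finite parts of $\int d\sigma\,M^2$ and $\int d\sigma\,(M^4+M'^2)$.}
\end{table}

The $r_n$ are absolutely summable. The rest of the logarithm of the product, taken up to $n=\ell$, is
\begin{equation}
4\ln(\pi\ell)-3\ln\ell+4A_F(\ln\ell+\gamma_E+2\ln2)-\tfrac12(3A_X+5A_Y)(\ln\ell+\gamma_E)+o(1)\,,
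\end{equation}
with $\gamma_E$ the Euler constant. The first term comes from the Wallis product. The table shows that $3A_X+5A_Y=8A_F+2$, so $\ln\ell$ cancels. Hence \eqref{main} converges for every $q$, and
\begin{equation}\label{Gamma}
\Gamma(q)=\frac\pi4-\gamma_E+4\ln\pi-\Bigl(6+\frac{12}5q-\frac{16}{21}q^2\Bigr)\ln2+\sum_{n=1}^\infty\bigl(8r_n^F-3r_n^X-5r_n^Y\bigr)\,.
\end{equation}

\section{Numerical Values and Phenomenological Consequences}

To compare with \eqref{old}, we expand $\Gamma$ through $q^2$. This can be done by hand, since only the modes $n=1,2$ require a solution of \eqref{ode}. For $n\ge3$ the expansion \eqref{asym} is accurate enough.

For the fermions, the coefficients in \eqref{cases} are
\begin{equation}\label{bE}
\begin{split}
b&=z^{-1}+z^3+\tfrac34q\,zf(1-3z^4)-\tfrac1{16}q^2z^3f(23-28z^4-27z^8)+\dots\,,\\
E&=3z^2-\tfrac34q\,z^4(19-27z^4)-\tfrac1{16}q^2z^2(53-341z^4+11z^8+405z^{12})+\dots\,.
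\end{split}
\end{equation}
The singularity at $z=0$ disappears if \eqref{ode} is written as a system for $\psi$ and $\zeta=-\partial_z\psi/z$. At these orders in $q$, the only finite singular points of all three equations are then $z=\pm1,\pm i$. So the series $\psi=\sum c_j(1-z)^j$ has a radius of convergence of at least $\sqrt2$ and converges geometrically at $z=0$.

At $q=0$ we have $Y_n=1$. With $c_0=1$, the coefficients for $X_n$ follow from
\begin{equation}\label{recX}
(4j+4+2k)c_{j+1}=6jc_j-4(j-1)c_{j-1}+(j-2)c_{j-2}-\frac{4(c_j-2c_{j-1}+c_{j-2})}{j+1}\,.
\end{equation}
With $\zeta=\sum e_j(1-z)^j$, those for $F_n$ follow from
\begin{equation}\label{recF}
\begin{split}
(j+1)c_{j+1}&=e_j-e_{j-1}\,,\\
(4j+6+2k)e_j&=(6j+12)e_{j-1}-(4j+10)e_{j-2}+(j+3)e_{j-3}+3(c_j-c_{j-1})\,.
\end{split}
\end{equation}
For example, the partial sums through $j=8,12,16,20$ are $0.71453$, $0.71867$, $0.71799$, $0.71811$ for $X_1$, and $1.25245$, $1.24342$, $1.24583$, $1.24523$ for $F_1$. They alternate about the limit, and the small remainder is easily extrapolated. Higher orders in $q$ obey the same recursions, with sources read off from \eqref{cases} and \eqref{bE}. We find
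\begin{equation}\label{low}
\begin{aligned}
X_1&=0.71809-0.17806\,q+0.0393\,q^2\,,\qquad & X_2&=0.84575-0.13267\,q+0.0260\,q^2\,,\\
Y_1&=1-0.05235\,q+0.0404\,q^2\,, & Y_2&=1-0.01522\,q+0.0226\,q^2\,,\\
F_1&=1.24535-0.14436\,q+0.0759\,q^2\,, & F_2&=1.12830-0.07977\,q+0.0350\,q^2\,.
\end{aligned}
\end{equation}

For the $q^2$ terms of $F_{1,2}$ we used a quadrature instead, which is shorter. The function $\eta=-\partial_z\ln\psi$ obeys $(2k+b)\eta-\partial_z(f\eta)+f\eta^2=E$. Let subscripts denote orders in $q$, and let $h$ solve $f\partial_zh+(2k+b_0+2f\eta_0)h=1$ with $h(0)=0$. Multiplying by $h$ and integrating by parts, we get
\begin{equation}
(\ln F)_1=\int_0^1\!dz\,h\,(E_1-b_1\eta_0)\,,\qquad
(\ln F)_2=\int_0^1\!dz\,h\,(E_2-b_2\eta_0-b_1\eta_1-f\eta_1^2)\,.
\end{equation}
For $n=1,2$ the second integral equals $0.0542$ and $0.0285$. The first equals $-0.1159$ and $-0.0707$, which checks the linear terms in \eqref{low}.

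\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{lrrr}
 & $q^0$ & $q^1$ & $q^2$\\ \hline
$r_1^X$ & $0.00217$ & $0.15203$ & $-0.0237$\\
$r_2^X$ & $-0.00086$ & $0.04313$ & $-0.0054$\\
$\sum_{n\ge3}r_n^X$ & $-0.00109$ & $0.07205$ & $-0.0044$\\ \hline
$r_1^Y$ & $0$ & $-0.05235$ & $-0.0086$\\
$r_2^Y$ & $0$ & $-0.01522$ & $-0.0014$\\
$\sum_{n\ge3}r_n^Y$ & $0$ & $-0.02468$ & $-0.0009$\\ \hline
$r_1^F$ & $0.02627$ & $0.18408$ & $-0.0410$\\
$r_2^F$ & $-0.00030$ & $0.02930$ & $-0.0032$\\
$\sum_{n\ge3}r_n^F$ & $-0.00055$ & $0.03419$ & $-0.0013$\\ \hline
$\sum_n(8r_n^F-3r_n^X-5r_n^Y)$ & $0.2027$ & $1.640$ & $-0.209$\\
Other terms in \eqref{Gamma} & $0.6282$ & $-1.664$ & $0.528$
\end{tabular}
\end{ruledtabular}
\caption{\label{t2}Contributions to $\Gamma$. The entries for $n=1,2$ come from \eqref{low}, and those for $n\ge3$ from \eqref{asym}.}
\end{table}

The contributions are collected in Table~\ref{t2}. They add up to
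\begin{equation}\label{Gnum}
\Gamma=0.831-0.02\,q+0.32\,q^2+O(q^3)\,.
\end{equation}
To estimate the truncation error, we apply \eqref{asym} to $n=2$. It misses the directly computed $r_2$ by at most $1.5\times10^{-4}$ at order $q^0$, and by at most $1.3\times10^{-3}$ at the next two orders. Scaling each discrepancy as $k^{-5}$ and summing over $n\ge3$ gives about $2\times10^{-4}$ for the constant in \eqref{Gnum} and about $2\times10^{-3}$ for the other coefficients. These are estimates rather than rigorous bounds. With Dirichlet conditions the linear term becomes $-0.95\,q$, and the other two terms are unchanged.

The first two terms of \eqref{Gnum} do not rely on the equality of the fermion masses. If the eight functions $M^2$ split at order $q$, then the first variation of $\ln Z$ is the same linear functional of each of them. It depends only on their sum, which is fixed by \eqref{sumrule0}.

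We begin the applications with $q=0$. Here \eqref{metric} is dual to planar ${\cal N}=4$ Yang-Mills theory with $\sqrt\lambda=2\g$, and the operators \eqref{Z} are those of the Green-Schwarz string. For either boundary condition,
\begin{equation}\label{N4ratio}
L/\Wc=2.295\,\ep^{-\sqrt\lambda/2}\bigl(1+O(\lambda^{-1/2})\bigr)\,.
\end{equation}
For the loop coupled to scalars, $\Wc=2I_1(\sqrt\lambda)/\sqrt\lambda\simeq\sqrt{2/\pi}\,\lambda^{-3/4}\ep^{\sqrt\lambda}$ \cite{circle}. The Polyakov-Maldacena loop is therefore
\begin{equation}\label{N4}
L=1.83\,\lambda^{-3/4}\,\ep^{\sqrt\lambda/2}\bigl(1+O(\lambda^{-1/2})\bigr)\,.
\end{equation}
Equivalently, the entropy of a static quark, $\partial_T(T\ln L)$, equals $\frac12\sqrt\lambda-\frac34\ln\lambda+0.605$. The $\alpha'^3$ corrections to the background enter $\ln L$ only at order $1/\lambda$.

We now turn to pure gauge theory. The high temperature form of \eqref{main} is
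\begin{equation}\label{highT}
\ln L=\cc-(\g+0.02)\Bigl(\frac\T T\Bigr)^2-\Bigl(\frac\g6-0.32\Bigr)\Bigl(\frac\T T\Bigr)^4+\dots\,,\qquad
\cc=\ln\Wc-\g+0.831\,.
\end{equation}
This has three consequences.

First, $\cc$ is no longer an independent parameter. For a rough comparison with the lattice we set $\Wc=1$, as is appropriate for a very small loop in an asymptotically free theory. This is an additional input, since the model itself is not asymptotically free. We then get $\cc=0.21$ for $\g=0.62$ and $\cc=0.11$ for $\g=0.72$. The value fitted to the $SU(3)$ data in \cite{andreev} is $0.10$ in both cases. Without the determinants the same argument would give $\cc=-\g$, which makes $L$ too small by a factor of about two.

Second, the contributions of order $1/T^2$ almost cancel for the Neumann conditions appropriate to \eqref{def}. For $T\ge2\,\T$, the two temperature dependent terms in \eqref{Gnum} change $L$ by less than $1.5\%$. This supports the use of a constant weight at high temperature, which was not to be expected for $\g<1$.

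Third, the correction is not a renormalization of $\g$. A shift of $\g$ would produce a temperature dependence proportional to $q+q^2/6+\dots$. The linear and quadratic terms of $\Gamma$ have opposite signs, for either boundary condition. In particular, the shift of the $1/T^2$ coefficient in \eqref{highT} is only about a quarter of the shift $0.10$ preferred by the fit of \cite{andreev}, and the $1/T^4$ term acts in the opposite direction.

\section{Conclusions}

We have extended the string calculation of the Polyakov loop to one loop. The result \eqref{main} replaces the fitted constant of \eqref{old} by a calculable function of temperature. Its conformal limit \eqref{N4} gives the next-to-leading term at strong coupling in ${\cal N}=4$ Yang-Mills theory, and rests only on the standard semi-classical quantization of the superstring.

Away from that limit the result belongs to a model, whose fermionic sector we have fixed by finiteness. In addition, $1/\g$ is not small for $SU(3)$, and the value $\g=0.62$ was extracted from a classical potential. The agreement of $\cc$ with the lattice fit should therefore be regarded as indicative. A one-loop calculation of the heavy quark potential in the background \eqref{metric} would make the test sharper.

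\end{document}
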